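\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\ii}{\mathcal I}
\newcommand{\aaa}{\mathcal A}
\newcommand{\yy}{\mathbf y}
\newcommand{\EE}{\mathfrak E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\wt}{wt}

\title[Linearization of quantized analytic cycles]{The linearization problem for quantized analytic cycles is undecidable}
\author{Claude}
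\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether a smooth subvariety $X$ of a smooth projective variety $Y$ has a holomorphic tubular neighbourhood, whether it has a formal one, or whether its derived Ext algebra is equivalent, as a dg algebra, to the Hochschild--Kostant--Rosenberg model. This holds when $X$ is any fixed variety of dimension at least two, or any fixed curve of genus at least two, even if the normal bundle is fixed and $Y$ retracts onto $X$. The existence of a formal or holomorphic retraction is undecidable as well. The proof attaches to a Diophantine equation an embedding which is linear exactly up to an order prescribed by the smallest solution.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold of a differentiable manifold always has a neighbourhood which looks like its normal bundle. For complex manifolds this fails, but the Hochschild--Kostant--Rosenberg (HKR) isomorphism gives a homological substitute under a first order hypothesis. Following Grivaux \cite{Gri}, call \emph{quantized analytic cycle} a closed submanifold $X$ of a complex manifold $Y$ together with a retraction of its first infinitesimal neighbourhood onto $X$.

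\begin{theorem}[Kashiwara, see \cite{Gri}; Arinkin--C\u{a}ld\u{a}raru \cite{AC}]\label{hkr}
If $X$ is a quantized analytic cycle in $Y$ with normal bundle $N$, then $\mathcal{RH}om_{\oo_Y}(\oo_X,\oo_X)$ is isomorphic in the derived category to $\bigoplus_i\Lambda^iN[-i]$.
\end{theorem}

Thus the Ext algebra of the cycle is additively the same as that of the zero section of $N$. Its multiplicative structure, left open in \cite{Gri}, involves the higher neighbourhoods of $X$. Under a second order hypothesis, Yu \cite{Yu} computed the quantized cycle class of \cite{Gri}, and Calaque and Grivaux \cite{CG} computed the product in the derived category of $X$. At the level of complexes, Calaque, C\u{a}ld\u{a}raru and Tu \cite{CCT} described the Ext algebra as the enveloping algebra of a homotopy Lie algebroid $N[-1]$. The higher anchors and brackets of this algebroid are the successive obstructions, studied in \cite{Gra, Grf, ABT}, to retracting and to linearizing the neighbourhoods of $X$.

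There are infinitely many such obstructions. When $N$ is negative, or under suitable positivity assumptions, only finitely many of them can be nonzero \cite{Gra, Grf}. If $X$ and $Y$ are projective, the pair is given by finitely many equations, and one may hope for a finite criterion whatever the normal bundle. We show that there is none.

\medskip

Let $\ii$ be the ideal sheaf of $X$, and let $X_\ell$ be the subspace of $Y$ defined by $\ii^{\ell+1}$. We say that $X$ is \emph{$\ell$-linearizable} if $X_\ell$ is isomorphic to the $\ell$-th neighbourhood of the zero section of $N$, and that $X$ has a \emph{tubular neighbourhood} if an open neighbourhood of $X$ is biholomorphic to an open neighbourhood of the zero section. In both cases the isomorphism must induce the identity on $X$ and on $N$. We say that the Ext algebra is \emph{linear} if it is equivalent, as a dg algebra, to that of the zero section; this is the multiplicative form of Theorem \ref{hkr} at the level of complexes, and it is made precise in Definition \ref{deflinear}.

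All varieties below are connected, smooth and defined over $\Qb\subset\C$, so that they can be given to an algorithm. We put $\N=\{0,1,2,\dots\}$. The main result is the following.

\begin{theorem}\label{main}
Let $X$ be a projective variety which is either of dimension at least two or a curve of genus at least two. Let $\mathcal D$ be a recursively enumerable subset of $\N$. There exist a vector bundle $N$ on $X$ and an algorithm which produces, for each $m$ in $\N$, a projective variety $Y_m$, an embedding of $X$ in $Y_m$ with normal bundle $N$, and a retraction $Y_m\to X$, such that the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $m$ does not belong to $\mathcal D$.
\item[(2)] $X$ has a tubular neighbourhood in $Y_m$.
\item[(3)] $X$ is $\ell$-linearizable in $Y_m$ for every $\ell$.
\item[(4)] The Ext algebra of $X$ in $Y_m$ is linear.
\end{enumerate}
\end{theorem}

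Taking for $\mathcal D$ a set which is not recursive, we obtain:

\begin{corollary}
For such an $X$, for instance for $X=\PP^2$, no algorithm decides whether an embedding of $X$ in a projective variety has a tubular neighbourhood, whether it is formally linearizable, or whether its Ext algebra is linear.
\end{corollary}

We also determine the order of the first obstruction (Theorem \ref{order}); it is not bounded by any computable function of $m$. The cycles of Theorem \ref{main} are quantized to all orders and have large codimension. The same construction applies to the problem of quantization itself, and to cycles of codimension one:

\begin{theorem}\label{variants}
Let $X$ be as in Theorem \emph{\ref{main}}.
\begin{enumerate}
\item[(1)] No algorithm decides whether an embedding of $X\times\PP^1$ in a projective variety admits a retraction of its formal neighbourhood, or of an open neighbourhood.
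\item[(2)] There is a projective bundle $\widetilde X$ over $X$ such that no algorithm decides whether an embedding of $\widetilde X$ as a divisor in a projective variety has a tubular neighbourhood, or is formally linearizable.
\end{enumerate}
\end{theorem}

The method does not apply to curves of genus zero or one, for which the question remains open.

\medskip

Several ideas used here come from earlier work. Denef and Lipshitz \cite{DL} showed that the solvability of linear partial differential equations in power series is undecidable, by means of an equation which amounts to $P(b)\,c_b=1$ for all multi-indices $b$. We use the same family of scalar equations; the work consists in producing it from the neighbourhood of a prescribed variety. For this we use the actions of vector groups introduced by Nagata \cite{Na} for Hilbert's fourteenth problem, in the spirit of Mukai \cite{Mu}, with points on a cuspidal cubic as in Steinberg \cite{St}. Our convergence proof glues two metrics by taking a maximum, as Koike does in \cite{Ko} for other nef and big line bundles. Hilbert's tenth problem was applied to automorphisms of projective varieties by Poonen \cite{Po}. The small divisor phenomena which may separate formal from holomorphic linearization (see \cite{GS, FT}) play no part here: in our examples the two notions coincide.

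\medskip

The article is organized as follows. In \S\,\ref{prelim} we construct vector bundles on $X$ whose regular functions are invariants of a prescribed vector group (Propositions \ref{exist} and \ref{invariance}). The local part of the proof is \S\,\ref{local}. In \S\,\ref{cubic} we study plane curves with multiple points along a cuspidal cubic, with estimates. In \S\,\ref{interp} we deduce interpolation problems which are solvable exactly when a given polynomial does not vanish, and in \S\,\ref{nagata} we restate them in terms of invariants. These results are globalized in \S\,\ref{global}, where $Y_m$ is constructed and Theorem \ref{order} is proved. Finally, \S\,\ref{ext} deals with the Ext algebra, retractions and divisors, and completes the proofs of Theorems \ref{main} and \ref{variants}.

\section{Preliminary constructions}\label{prelim}

In this section, $X$ is a variety as in Theorem \ref{main}.

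\subsection{Admissible vector bundles}

\begin{definition}
A vector bundle $F$ on $X$ is \emph{admissible} if, for every bundle $A$ of the form $F^{\otimes d}\otimes (F^*)^{\otimes e}$, the evaluation map $F\otimes\Hom(F,A)\to A$ is split injective.
\end{definition}

This property of $A$ passes to finite direct sums and to direct summands. For all the bundles $A$ obtained in this way, the map
\begin{equation}\label{inj}
H^1(X,F)\otimes\Hom(F,A)\longrightarrow H^1(X,A)
\end{equation}
is therefore injective.

\begin{proposition}\label{exist}
There are admissible bundles $F$ on $X$, defined over $\Qb$, with $h^1(X,F)$ arbitrarily large.
\end{proposition}

\begin{proof}
Observe first that if $F$ is stable of degree zero and $A$ is a direct sum of stable bundles of degree zero, then the evaluation map is the inclusion of the summands isomorphic to $F$.

If $X$ is a curve of genus $g\ge2$, take $F$ stable of degree zero and of rank $k$. By the theorem of Narasimhan and Seshadri \cite{NS}, $F$ comes from a unitary representation, so the bundles $F^{\otimes d}\otimes (F^*)^{\otimes e}$ are sums of stable bundles of degree zero. Hence $F$ is admissible, and $h^1(X,F)\ge k(g-1)$.

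Assume that $n=\dim X\ge2$. Let $G$ be the bundle of traceless endomorphisms of the tangent bundle of $\PP^n$. It is an irreducible homogeneous bundle. Each $A=G^{\otimes d}\otimes (G^*)^{\otimes e}$ is associated with a representation of $\mathrm{PGL}_n$, so it is a sum of irreducible homogeneous bundles of degree zero. Irreducible homogeneous bundles are stable \cite{Um}. Thus $G$ is admissible, and $\Hom(G,A(-1))=0$.

Let $\pi\colon X\to\PP^n$ be a finite morphism. By \cite{La}, we have $\pi_*\oo_X=\oo\oplus E^*$, where $E(-1)$ is globally generated. So $E^*$ embeds in a sum of copies of $\oo(-1)$, and
\[
\Hom(\pi^*G,\pi^*A)=\Hom(G,A)\oplus\Hom(G,A\otimes E^*)=\Hom(G,A).
\]
It follows that $F=\pi^*G$ is admissible.

Now take $\pi=\mu\circ\pi_0$, where $\pi_0$ is a fixed finite morphism and $\mu$ raises the homogeneous coordinates of $\PP^n$ to the power $k$. The bundle $\mu_*\oo$ is a direct summand of $\pi_*\oo_X$, and it has one summand $\oo(-1)$ for each monomial of degree $k$ whose exponents are all less than $k$. Hence $h^1(X,F)\ge(k-1)\,h^1(\PP^n,G(-1))$. Finally, the Euler sequence gives
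\[
0\to\Omega^1(-1)\to(\Omega^1)^{\oplus n+1}\to G(-1)\oplus\oo(-1)\to0.
\]
Since $H^1(\Omega^1(-1))=H^1(\oo(-1))=0$ and $H^1(\Omega^1)\neq0$, we get $H^1(G(-1))\ne0$.
\end{proof}

\subsection{Twisting an action of a vector group}\label{twist}

Let $B$, $W$ and $\Lambda$ be finite-dimensional vector spaces, with a bilinear map $(x,\lambda)\mapsto x\lambda$ from $B\times\Lambda$ to $W$. The additive group $\Lambda$ acts on $B\times W$ by
\begin{equation}\label{action}
(x,y)\longmapsto(x,\,y+x\lambda).
\end{equation}
Let $(\lambda_i)$ be a basis of $\Lambda$, and let $F$ be an admissible bundle with $h^1(X,F)\ge\dim\Lambda$. Choose a finite affine covering $(U_\alpha)$ of $X$ and cocycles $(\tau^i_{\alpha\beta})$ with values in $F$ whose classes $[\tau^i]$ are linearly independent.

\begin{definition}\label{defM}
We denote by $M$ the vector bundle on $X$ which is equal over $U_\alpha$ to $B\oplus(F\otimes W)\oplus F^*$, with coordinates $(x,\yy_\alpha,\eta)$, the gluing being
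\[
\yy_\alpha=\yy_\beta+\sum_i\tau^i_{\alpha\beta}\otimes x\lambda_i.
\]
We define $\pi_\alpha\colon M|_{U_\alpha}\to B\times W$ by $\pi_\alpha(x,\yy_\alpha,\eta)=(x,\langle\eta,\yy_\alpha\rangle)$.
\end{definition}

At each point over $U_\alpha\cap U_\beta$, the values of $\pi_\alpha$ and $\pi_\beta$ differ by the action \eqref{action} of an element of $\Lambda$. So every $\Lambda$-invariant function on $B\times W$ defines a function on $M$. Here is a converse.

\begin{proposition}\label{invariance}
Let $\Psi$ be a regular function on the total space of $M$. Over each point of $U_\alpha$, the function $\Psi$ is invariant under $\yy_\alpha\mapsto\yy_\alpha+e\otimes x\lambda$, for all $e$ in the fibre of $F$ and all $\lambda$ in $\Lambda$.
\end{proposition}

\begin{proof}
We may assume that $\Psi$ is homogeneous of some degree $k$ on the fibres of $M$. Let $A_j$ be the bundle of polynomial functions on the split bundle $B\oplus(F\otimes W)\oplus F^*$ which are homogeneous of degree $k$, and of degree $j$ in the variable $\yy$. The map \eqref{inj} is injective for $A=A_j$. Over $U_\alpha$, write $\Psi=\sum_{j\le d}\Psi_{\alpha,j}$, where $\Psi_{\alpha,j}$ is a section of $A_j$ and $d$ does not depend on $\alpha$. We argue by induction on $d$, the case $d=0$ being trivial.

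The terms $\Psi_{\alpha,d}$ agree on overlaps and define a global section $\Psi_d$ of $A_d$. Let $D_i\colon F\to A_{d-1}$ send $e$ to the derivative of $\Psi_d$ with respect to $\yy$ in the direction $e\otimes x\lambda_i$. Comparing the terms of degree $d-1$ in $\yy$, we get
\[
\Psi_{\beta,d-1}-\Psi_{\alpha,d-1}=\sum_iD_i(\tau^i_{\alpha\beta}).
\]
So $\sum_i[\tau^i]\otimes D_i$ is in the kernel of \eqref{inj}, and all the $D_i$ vanish. This means that $\Psi_d$ has the required invariance. In particular $\Psi_d(x,\yy_\alpha,\eta)$ is a global function on $M$, and we apply the induction hypothesis to $\Psi-\Psi_d$.
\end{proof}

\section{Diophantine obstructions (I)}\label{local}

For a Laurent polynomial $U$, we denote by $\|U\|$ the sum of the absolute values of its coefficients; this norm is submultiplicative. The letters $C$ and $c$ in estimates stand for positive constants which may change from line to line, but never depend on the index $a$.

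\subsection{Multiple points on a cuspidal cubic}\label{cubic}

Let $\Gamma\subset\PP^2$ be the cubic $z_2z_0^2=z_1^3$. It is parametrized by $p(t)=(1,t,t^3)$, and its cusp is $p(\infty)=(0,0,1)$. Let $\xi_1,\dots,\xi_{12}$ be the numbers $\pm3,\pm4,\pm5,\pm6,\pm7,-8,9$, and put
\[
q(t)=\prod_j(t-\xi_j)=t^{12}-t^{11}+\cdots.
\]

\begin{definition}
For $a$ in $\N$, let $\aaa_a$ be the space of ternary forms of degree $4a+1$ which have multiplicity at least $a$ at each point $p(\xi_j)$. Let $G_a$ be the space of polynomials $g=g_3t^3+g_2t^2+g_1t+g_0$ such that $g_2=a\,g_3$.
\end{definition}

As $U$ runs over the forms of degree $n\geq1$, the polynomial $U(p(t))$ runs over the polynomials of degree at most $3n$ with no term in $t^{3n-1}$. If $\deg g\le3$, the coefficient of $t^{12a+2}$ in $q^ag$ is $g_2-ag_3$. Hence, for every $U$ in $\aaa_a$, there is a unique $g$ in $G_a$ such that
\begin{equation}\label{restr}
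U(p(t))=q(t)^a\,g(t).
\end{equation}
This formula remains true for $t=\infty$ if we put $q(\infty)=1$ and $g(\infty)=g_3$.

\begin{proposition}\label{extension}
For every $a$ in $\N$ and every $g$ in $G_a$, there is a form $U$ in $\aaa_a$ which satisfies \eqref{restr} and $\|U\|\le C^{a+1}\|g\|$.
\end{proposition}

Let $S$ be the blow-up of $\PP^2$ at the twelve points $p(\xi_j)$, with exceptional curves $E_j$. Let $H$ be the pull-back of a line, and denote again by $\Gamma$ the strict transform of the cubic. We have $\Gamma\sim-K_S$. Put
\[
L=4H-\sum_jE_j\sim\Gamma+H,
\]
so that $\aaa_a=H^0(S,H+aL)$ and $L\cdot\Gamma=0$. The divisor $H+L\sim\Gamma+2H$ has square $13$, degree $3$ on $\Gamma$, and positive degree on every other curve. It is therefore ample.

\begin{lemma}\label{metric}
The line bundle $L$ has a singular hermitian metric whose local weights are plurisubharmonic and locally bounded.
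\end{lemma}

\begin{proof}
Let $\nu\colon S'\to S$ be a sequence of blow-ups over the cusp such that the reduced curve $D=\nu^{-1}(\Gamma)$ has simple normal crossings. It is a tree of smooth rational curves, on each of which $L'=\nu^*L$ has degree zero. So $L'|_D$ is trivial. Choose local frames of $L'$ which extend a fixed trivialization on $D$, and patch the corresponding flat weights by a partition of unity which is constant near the nodes of $D$. We get a smooth metric on $L'$ whose weight $\varphi_0$ in these frames vanishes on $D$, and whose curvature $\theta=dd^c\varphi_0$ vanishes near the nodes.

Since $2L-\Gamma\sim H+L$ is ample, there are an integer $j>0$ and an effective divisor $A$ with support $D$ such that $2jL'-A$ is ample. Let $\omega$ be the curvature of a positive metric on this last bundle. Let $\varphi$ be the logarithm of the squared norm of the canonical section of $\oo(A)$ for the induced metric. Then $dd^c\varphi=\omega-2j\theta$ outside $D$. Fix $\delta>0$ such that $4\delta k\le1$ for all the multiplicities $k$ of $A$, and put $\psi=e^{\delta\varphi}$. Outside $D$,
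\[
\theta+dd^c\psi=\theta+\delta\psi\,(\omega-2j\theta+\delta\,d\varphi\wedge d^c\varphi).
\]
We claim that this form is nonnegative near $D$. This is clear near the nodes. Near another point of $D$, take coordinates $(\zeta,z)$ such that $D=\{z=0\}$, and put
\[
\omega_0=i\,d\zeta\wedge d\bar\zeta+i\,|z|^{-2}dz\wedge d\bar z.
\]
As $\varphi_0(\zeta,0)=0$, the coefficient of $d\zeta\wedge d\bar\zeta$ in $\theta$ is $O(|z|)$. The other coefficients are bounded, so $\pm\theta\le C|z|\,\omega_0$. As $\partial\varphi=k\,dz/z+O(1)$, we have $\omega+\delta\,d\varphi\wedge d^c\varphi\ge c\,\omega_0$. Besides, $\psi\ge c|z|^{1/2}$. For small $|z|$ we obtain
\[
\theta+dd^c\psi\ge(c|z|^{1/2}-C|z|)\,\omega_0\ge0,
\]
which proves the claim. Being continuous, the weight $\varphi_0+\psi$ is plurisubharmonic near the closure of an open neighbourhood $\Omega$ of $D$.

The relation $L\sim\Gamma+H$ gives a second plurisubharmonic weight $\varphi_1$ on $L'$, which is continuous outside $D$ and tends to $-\infty$ along $D$. After adding a constant to $\varphi_1$, we have $\varphi_1>\varphi_0+\psi$ on $\partial\Omega$. The weight equal to $\max(\varphi_0+\psi,\varphi_1)$ on $\Omega$ and to $\varphi_1$ elsewhere is then plurisubharmonic and continuous on $S'$. It defines a weight on $L$ outside the cusp, which is bounded near the cusp and hence extends plurisubharmonically.
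\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
The case $a=0$ is clear, so let $a\ge1$. We fix smooth metrics on $H$ and $L$. As $q^ag$ is the restriction of a form of degree $4a+1$ and vanishes to order $a$ at each $\xi_j$, it defines a section $s$ of $H+aL$ on the singular curve $\Gamma$. On the normalization of $\Gamma$, this section is the product of $g$ by the $a$-th power of a fixed section of $L$. Hence $\sup|s|\le C^{a+1}\|g\|$.

Cover $S$ by finitely many balls $\Omega_i$, relatively compact in larger balls on which $H$ and $L$ are trivial. By Cartan's theorem B and the open mapping theorem, $s$ has a holomorphic extension $s_i$ to a fixed neighbourhood of $\overline{\Omega}_i$, bounded by $C^{a+1}\|g\|$. Let $\gamma$ be the canonical section of $\oo(\Gamma)$. The sections $(s_i-s_k)/\gamma$ are holomorphic, and since division by $\gamma$ is continuous, they satisfy a bound of the same form on $\Omega_i\cap\Omega_k$. Let $(\chi_i)$ be a partition of unity subordinate to $(\Omega_i)$, and put $\tilde s=\sum_i\chi_is_i$. Then $\bar\partial\tilde s=\gamma v$, where
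\[
v=\sum_i\bar\partial\chi_i\cdot(s_i-s_k)/\gamma\quad\text{on }\Omega_k.
\]
Thus $v$ is a smooth $\bar\partial$-closed $(0,1)$-form with values in $K_S+H+aL$, bounded by $C^{a+1}\|g\|$.

Endow $H+aL=(H+L)+(a-1)L$ with the product of a fixed positive metric on $H+L$ and of a power of the metric of Lemma \ref{metric}. Its curvature current is bounded below by a fixed K\"ahler form. By the $L^2$ existence theorem of H\"ormander and Demailly \cite{De}, the equation $\bar\partial h=v$ has a solution whose $L^2$ norm for this metric is at most $C$ times that of $v$. The ratio of this metric to the smooth one lies between $C^{-a}$ and $C^a$, and $h$ is smooth because $v$ is. So $U=\tilde s-\gamma h$ is a holomorphic section of $H+aL$ which extends $s$, and whose $L^2$ norm is at most $C^{a+1}\|g\|$. On a fixed polydisc in $\C^2$ avoiding the twelve points, $U$ is a polynomial of degree at most $4a+1$. Cauchy's inequalities give the bound on $\|U\|$.
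\end{proof}

\subsection{An interpolation problem}\label{interp}

Let $R$ be a nonzero element of $\Z[a_1,\dots,a_r]$ which has degree at most one in each variable. For $a$ in $\N^r$, we put $|a|=\sum_i a_i$.

Let $T=\{\infty,0,1,-1,2\}$, $T_0=\{1,-1\}$ and $T_1=\{2,-1\}$. For $a$ in $\N$ and $\epsilon$ in $\{0,1\}$, the elements of $G_a$ which vanish on $T_\epsilon$ are the multiples of $g_a^\epsilon$, where
\[
g_a^0=(t-1)(t+1)(t+a),\qquad g_a^1=(t-2)(t+1)(t+a+1).
\]
We have $g^\epsilon_a(\infty)=1$. The values $g_a^0(0)=-a$ and $g_a^1(0)=-2(a+1)$ form a basis of the affine functions of $a$. So there is a nonzero rational vector $\kappa=(\kappa_\epsilon)$, indexed by $\epsilon\in\{0,1\}^r$, such that
\begin{equation}\label{kappa}
R(a)=\sum_\epsilon\kappa_\epsilon\prod_{i=1}^rg^{\epsilon_i}_{a_i}(0)\qquad\text{for all }a\in\N^r.
\end{equation}

Put $V=V^1\oplus\dots\oplus V^{r+1}$, where $V^1=\dots=V^r=\C^3$ and $V^{r+1}$ has a basis $(e_\epsilon)$ indexed by $\{0,1\}^r$. For $t$ in $T^r$, write $p(t)=(p(t_1),\dots,p(t_r))$. Let $Z$ be the finite subset of $V$ consisting of the following points:
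\begin{itemize}
\item[--] $(p(t),e_\epsilon)$, where $t\in T^r$ and $t_i\in T_{\epsilon_i}$ for at least one $i$;
\item[--] $(p(\infty,\dots,\infty),\,e_\epsilon-e_{\epsilon'})$, where $\epsilon\ne\epsilon'$.
\end{itemize}
We also put $v_*=(p(0,\dots,0),\,\sum_\epsilon\kappa_\epsilon e_\epsilon)$. None of these points depends on $a$.

\begin{definition}
Let $a$ be in $\N^r$. An \emph{interpolant of type $a$} is a polynomial $\Phi$ on $V$ which belongs to $\aaa_{a_1}\otimes\dots\otimes\aaa_{a_r}\otimes(V^{r+1})^*$, vanishes on $Z$, and satisfies $\Phi(v_*)=1$.
\end{definition}

\begin{proposition}\label{interpolant}
An interpolant of type $a$ exists if and only if $R(a)\ne0$. In this case, there is one such that $\|\Phi\|\le C^{|a|+1}$.
\end{proposition}

\begin{proof}
Write $\Phi=\sum_\epsilon U_\epsilon\,e_\epsilon^*$ with $U_\epsilon$ in $\bigotimes_i\aaa_{a_i}$. By \eqref{restr}, we have
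\[
U_\epsilon(p(t))=g_\epsilon(t)\prod_iq(t_i)^{a_i},\qquad g_\epsilon\in\bigotimes\nolimits_iG_{a_i},
\]
and $q$ has no zero in $T$. A polynomial of degree at most three is determined by its values at the four finite points of $T$. So $\Phi$ vanishes at the points of $Z$ of the first kind if and only if, for all $\epsilon$ and $i$, the polynomial $g_\epsilon$ vanishes identically when $t_i$ is given a value in $T_{\epsilon_i}$. This means that
\[
g_\epsilon=c_\epsilon\prod_ig^{\epsilon_i}_{a_i}(t_i)
\]
for some scalars $c_\epsilon$. The points of the second kind then require all the $c_\epsilon$ to be equal to one scalar $c_a$. By \eqref{kappa}, the remaining condition $\Phi(v_*)=1$ reads
\[
q(0)^{|a|}\,R(a)\,c_a=1.
\]
Hence $R(a)\neq0$ is necessary. Conversely, if $R(a)\ne0$, this equation defines a number $c_a$, and $|c_a|\le1$ because $q(0)$ and $R(a)$ are integers. We take for $U_\epsilon$ the product by $c_a$ of the tensor product of the forms which Proposition \ref{extension} associates with the $g^{\epsilon_i}_{a_i}$.
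\end{proof}

\subsection{Polar parts of invariants}\label{nagata}

Put $n(a)=4|a|+r+1$; this is the total degree of an interpolant of type $a$. We define a finite family $(V_s)_{s\in\mathcal S}$ of subspaces of $V$, and integers $d_s(a)$, as follows:
\begin{itemize}
\item[--] For $s=0$, let $V_0=V$ and $d_0(a)=n(a)$.
\item[--] For $s=(i,j)$ with $1\le i\le r$ and $1\le j\le12$, let $V_s$ be the line of $V^i$ spanned by $p(\xi_j)$, and let $d_s(a)=3a_i+1$.
\item[--] For $s=(v^1,\dots,v^{r+1})$ in $Z\cup\{v_*\}$, let $V_s=\C v^1\oplus\dots\oplus\C v^{r+1}$ and $d_s(a)=n(a)-1$. The index $v_*$ is written $*$.
\end{itemize}
Let $B=\C^{\mathcal S}$ and $W=\bigoplus_sV_s$, with elements $x=(x_s)$ and $y=(y_s)$. Let $\Lambda$ be the kernel of the sum map $W\to V$, and put $x\lambda=(x_s\lambda_s)_s$. The action \eqref{action} is then a variant of Nagata's action. In the variables $y_s/x_s$, the group $\Lambda$ acts by translations. Hence the invariants of the ring $\C[x^{\pm1}][y]$ are spanned by the functions
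\[
x^d\,\Phi\Bigl(\sum_sy_s/x_s\Bigr),\qquad d\in\Z^{\mathcal S},\quad\Phi\in\C[V].
\]

We grade $\C[x^{\pm1}][y]$ by $\Z^{\mathcal S}\times\Z^{r+1}$. The first component of the multidegree records, for each $s$, the total degree in $(x_s,y_s)$. The second records, for each $i$, the total degree in the $V^i$-components of all the $y_s$. The invariants form a graded subring. The invariant written above has multidegree $(d,n_1,\dots,n_{r+1})$ if $\Phi$ is homogeneous of degree $n_i$ on each $V^i$.

\begin{definition}
Let $\zeta_1,\dots,\zeta_{r+1}$ be the coordinates of $y_*$ in the basis of $V_*$ formed by the components of $v_*$. For $a$ in $\N^r$, we put
\[
f_a=\frac{\zeta_1^{4a_1+1}\cdots\zeta_r^{4a_r+1}\,\zeta_{r+1}}{x_*}\,\prod_{s\ne*}x_s^{d_s(a)}.
\]
\end{definition}

The multidegree of $f_a$ is $(d(a),4a_1+1,\dots,4a_r+1,1)$, and it determines $a$.

\begin{proposition}\label{polar}
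\leavevmode
\begin{enumerate}
\item[(1)] If $R(a)\ne0$, there is a polynomial $u_a$ in $\C[x,y]$, of the same multidegree as $f_a$, such that $f_a-u_a$ is $\Lambda$-invariant and $\|u_a\|\le C^{|a|+1}$.
\item[(2)] Let $J$ be a finite subset of $\N^r$. If there is a polynomial $u$ such that $\sum_{a\in J}f_a-u$ is $\Lambda$-invariant, then $R$ has no zero in $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi$ be a polynomial on $V$ of multidegree $(4a_1+1,\dots,4a_r+1,1)$, and put $\widehat\Phi=x^{d(a)}\Phi(\sum_sy_s/x_s)$. We claim that $f_a-\widehat\Phi$ is a polynomial if and only if $\Phi$ is an interpolant of type $a$. We examine the negative powers of each $x_s$ in turn.

There are none for $s=0$, since $\Phi$ has degree $d_0(a)$. For $s\ne0$, the sum $v$ of the terms $y_{s'}/x_{s'}$ with $s'\neq s$ is a general point of $V$, because $V_0=V$. So the order of the pole of $\Phi(v+y_s/x_s)$ along $x_s=0$ is the degree of $\Phi$ in the direction of $V_s$.

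A ternary form of degree $4a_i+1$ has degree at most $3a_i+1$ in the direction of $p(\xi_j)$ if and only if it has multiplicity at least $a_i$ at this point. So the conditions for the indices $s=(i,j)$ say together that $\Phi$ belongs to $\aaa_{a_1}\otimes\dots\otimes\aaa_{a_r}\otimes(V^{r+1})^*$.

For $s$ in $Z\cup\{v_*\}$, the polar part of $\widehat\Phi$ along $x_s=0$ is
\[
x_s^{-1}\,\Phi(y_s)\prod_{s'\ne s}x_{s'}^{d_{s'}(a)}.
\]
By homogeneity, $\Phi(y_s)$ is the product of the number $\Phi(s)$ by a monomial. So this polar part is that of $f_a$ if and only if $\Phi(s)=0$ when $s\in Z$, and $\Phi(v_*)=1$ when $s=*$. This proves the claim.

For (1), take $u_a=f_a-\widehat\Phi$, with $\Phi$ given by Proposition \ref{interpolant}; we have $\|\widehat\Phi\|\le C^{n(a)}\|\Phi\|$. For (2), let $a$ be in $J$. The component of $\sum_{a'\in J}f_{a'}-u$ having the multidegree of $f_a$ is invariant, so it is of the form $\widehat\Phi$. It differs from $f_a$ by a polynomial. Hence $\Phi$ is an interpolant, and $R(a)\ne0$.
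\end{proof}

We give weight one to the variables $x$ and weight two to the variables $y$. The weight is a function of the multidegree, and the weight of $f_a$ and $u_a$ is
\begin{equation}\label{weight}
\wt(a)=n(a)+\sum_sd_s(a)=\ell_1|a|+\ell_0,
\end{equation}
where $\ell_1\ge1$ and $\ell_0\ge3$ are integers which depend only on $r$.

\section{Diophantine obstructions (II)}\label{global}

In this section we fix a variety $X$ as in Theorem \ref{main} and a nonzero polynomial $P$ in $\Z[m,b_1,\dots,b_\rho]$. Let $e\ge1$ be a bound for the degree of $P$ in each variable, and put $r=e(\rho+1)$. For $(m,b)$ in $\N\times\N^\rho$, let $a(m,b)\in\N^r$ be obtained by repeating $e$ times each coordinate of $(m,b)$. In $P$, replace the $k$-th power of each variable by the product of its first $k$ copies. We get a polynomial $R$ as in \S\,\ref{interp} such that
\[
R(a(m,b))=P(m,b).
\]
We apply \S\,\ref{local} to $R$. The integer $m$ being fixed, we write $f_b$, $u_b$ and $\wt(b)$ for the objects attached to $a(m,b)$. Thus $u_b$ is defined when $P(m,b)\neq0$, and
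\[
\wt(b)=e\ell_1(m+|b|)+\ell_0.
\]

\subsection{Construction of the cycles}\label{construction}

Using Proposition \ref{exist}, we form the bundle $M$ of Definition \ref{defM} for the data $(B,W,\Lambda)$ of \S\,\ref{nagata}. It does not depend on $m$. The pull-back by $\pi_\alpha$ of a function of weight $k$ is homogeneous of degree $k$ on the fibres of $M$.

The exponents of $f_b$ are affine functions of $b$. So there are nonconstant monomials $\mu_1,\dots,\mu_\rho$ in $x$ and $y_*$ such that
\[
f:=\sum_{b\in\N^\rho}f_b=\frac{f_0}{\Delta},\qquad\Delta=\prod_{j=1}^\rho(1-\mu_j).
\]
Let $M_\alpha$ be the open subset of $M|_{U_\alpha}$ where $\Delta\circ\pi_\alpha$ does not vanish. The union $M^\circ$ of the $M_\alpha$ is a Zariski neighbourhood of the zero section. The function $x_*f$ is regular where $\Delta\neq0$, and depends only on $x$ and $y_*$. The maps $\pi_\alpha$ and $\pi_\beta$ have the same component $x$, and their components $y_*$ are congruent modulo $x_*$. It follows that
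\[
c_{\alpha\beta}=f\circ\pi_\alpha-f\circ\pi_\beta
\]
is regular on $M_\alpha\cap M_\beta$. Along the zero section, its homogeneous part of degree $k$ is
\begin{equation}\label{ck}
c^{(k)}_{\alpha\beta}=\sum_{\wt(b)=k}(f_b\circ\pi_\alpha-f_b\circ\pi_\beta).
\end{equation}

\begin{definition}\label{defY}
Let $Y_m^\circ$ be the variety obtained by gluing the products $M_\alpha\times\mathbb A^1$, with last coordinate $w_\alpha$, by the rule $w_\alpha=w_\beta+c_{\alpha\beta}$. We embed $X$ in $Y_m^\circ$ as the locus $w_\alpha=0$ over the zero section of $M$.
\end{definition}

As $c_{\alpha\beta}$ vanishes to order at least three along the zero section, the normal bundle of $X$ is $N=M\oplus\oo_X$. The projection $Y_m^\circ\to M^\circ\to X$ is a retraction. The variety $Y^\circ_m$ is smooth, and it is quasi-projective because it is affine over $M^\circ$.

We embed $Y_m^\circ$ over $X$ in some $\PP^k\times X$, and resolve the singularities of its closure without changing the smooth locus. This gives a smooth projective variety $Y_m$ which retracts onto $X$ and contains $Y_m^\circ$ as an open subset. The variety $X$, the bundle $F$ and the cocycles $\tau^i$ are finite data over $\Qb$ which do not depend on $m$. The gluing is explicit, an embedding can be found by exhaustive search, and resolution of singularities is algorithmic \cite{BM}. So $Y_m$ can be computed from $m$.

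\subsection{The first obstruction}

For $\ell\ge1$, consider the following condition on a cycle:
\[
(\mathrm C_\ell)\qquad\text{the map }H^0(X,\ii/\ii^{\ell+1})\to H^0(X,\ii/\ii^2)\text{ is surjective.}
\]
It holds for the zero section of a vector bundle. It depends only on the abstract scheme $X_\ell$, whose nilradical is $\ii/\ii^{\ell+1}$. In particular, it holds if $X$ is $\ell$-linearizable. By GAGA, we need not distinguish between algebraic and analytic objects on $X_\ell$.

Let $k$ be an integer such that $P(m,b)\ne0$ whenever $\wt(b)<k$. We can then introduce the coordinates
\[
w'_\alpha=w_\alpha-\sum_{\wt(b)<k}u_b\circ\pi_\alpha.
\]
Since $f_b-u_b$ is invariant, $(f_b-u_b)\circ\pi_\alpha$ does not depend on $\alpha$. Therefore
\begin{equation}\label{normal}
w'_\alpha\equiv w'_\beta+c^{(k)}_{\alpha\beta}
\end{equation}
modulo functions on $M$ which vanish to order $k+1$ along the zero section.

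\begin{lemma}\label{coboundary}
If $P(m,b)=0$ for some $b$ of weight $k$, then $c^{(k)}$ is not a coboundary in the \v{C}ech complex of $\mathrm{Sym}^kM^*$.
\end{lemma}

\begin{proof}
Assume that $c^{(k)}_{\alpha\beta}=h_\alpha-h_\beta$, and put $g=\sum_{\wt(b)=k}f_b$. By \eqref{ck}, the functions $x_*(g\circ\pi_\alpha-h_\alpha)$ glue to a regular function on $M$, to which Proposition \ref{invariance} applies. Fix a point of some $U_\alpha$, and choose in the fibres of $F$ and $F^*$ at this point two vectors $e_0$ and $\eta_0$ such that $\langle\eta_0,e_0\rangle=1$. Restrict our function to the points $(x,\,e_0\otimes y,\,\eta_0)$. We find that $g-u$ is $\Lambda$-invariant, where $u(x,y)=h_\alpha(x,e_0\otimes y,\eta_0)$ is a polynomial. This contradicts Proposition \ref{polar} (2).
\end{proof}

\begin{theorem}\label{order}
For every $\ell\ge1$, the following conditions on the cycle $X$ in $Y_m$ are equivalent:
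\begin{enumerate}
\item[(1)] The equation $P(m,b)=0$ has no solution $b\in\N^\rho$ with $e\ell_1(m+|b|)+\ell_0\le\ell$.
\item[(2)] $X$ is $\ell$-linearizable.
\item[(3)] Condition $(\mathrm C_\ell)$ holds.
\end{enumerate}
If the equation has no solution in $\N^\rho$, then $X$ has a tubular neighbourhood.
\end{theorem}

\begin{proof}
Assume (1). By \eqref{normal} with $k=\ell+1$, the $w'_\alpha$ glue to a function on $X_\ell$. Together with the projection to $M$, this function identifies $X_\ell$ with the $\ell$-th neighbourhood of the zero section of $M\oplus\oo_X$. This proves (2), and we have seen that (2) implies (3).

Assume (3), and suppose that (1) fails. Let $k\le\ell$ be the smallest weight of a solution. The $w'_\alpha$ define a global section of $\ii/\ii^2$, which lifts to a global section $h$ of $\ii/\ii^{k+1}$. Over $U_\alpha$, write
\[
h=w'_\alpha+\sum_{j=2}^kh_{\alpha,j}(\,\cdot\,,w'_\alpha),
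\]
where $h_{\alpha,j}$ is homogeneous of degree $j$ on the fibres of $M\oplus\oo_X$. Since $j\ge2$, the substitution \eqref{normal} does not change $h_{\alpha,j}$ modulo $\ii^{k+1}$. Compare the terms of degree $k$ in the charts $\alpha$ and $\beta$, and set $w'_\beta=0$. We get
\[
c^{(k)}_{\alpha\beta}=h_{\beta,k}(\,\cdot\,,0)-h_{\alpha,k}(\,\cdot\,,0),
\]
which contradicts Lemma \ref{coboundary}.

Assume finally that there is no solution at all. The polynomial $u_b$ has norm at most $C^{|b|+1}$, and all its monomials have degree at least $|b|/2$. So $u=\sum_bu_b$ converges near the origin of $B\times W$. Choose open subsets $U'_\alpha\Subset U_\alpha$, for the usual topology, which still cover $X$. The functions $w_\alpha-u\circ\pi_\alpha$ are holomorphic over $U'_\alpha$ in a neighbourhood of $X$, and by \eqref{normal} they have the same Taylor expansion along $X$ on overlaps. They glue to a holomorphic function $w$ near $X$. The projection to $M$ and the function $w$ define a tubular neighbourhood.
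\end{proof}

\begin{remark}
As $\ell_0\ge3$, the second neighbourhood of $X$ in $Y_m$, with its retraction, is always that of the zero section. By \cite{Yu} and \cite{CG}, the quantized cycle class is then equal to $1$, and the HKR isomorphism is multiplicative in the derived category of $X$, for every $m$. These invariants do not distinguish the $Y_m$ from one another.
\end{remark}

\section{The Ext algebra of a quantized analytic cycle}\label{ext}

\subsection{Multiplicative HKR isomorphisms}

Let $j\colon X\to Y$ be a closed embedding of a projective variety in a variety; we work with analytic sheaves. Fix a vector bundle $\mathcal G$ which is a classical generator of $D^{\mathrm b}(X)$, for instance $\bigoplus_{i=0}^{\dim X}\oo_X(i)$ with $\oo_X(1)$ very ample \cite{Or}. Put
\[
\EE(X/Y)=\RHom_{\oo_Y}(j_*\mathcal G,j_*\mathcal G).
\]
It is an object of the homotopy category of dg algebras over $\C$, and $j_*$ gives a morphism $\EE(X/X)\to\EE(X/Y)$. For the zero section of $N$, the action of $\Lambda N$ by contraction on the Koszul resolution identifies $\EE(X/N)$ with
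\[
\RHom_{\oo_X}\Bigl(\mathcal G,\ \mathcal G\otimes\bigoplus\nolimits_i\Lambda^iN[-i]\Bigr),
\]
the product being given by composition and exterior product.

\begin{definition}\label{deflinear}
The Ext algebra of $X$ in $Y$ is \emph{linear} if there is an isomorphism $\EE(X/Y)\simeq\EE(X/N)$ in the homotopy category of dg algebras which commutes with the morphisms from $\EE(X/X)$.
\end{definition}

\begin{proposition}\label{gabriel}
If $X$ has a tubular neighbourhood, then its Ext algebra is linear. If its Ext algebra is linear, then $(\mathrm C_\ell)$ holds for every $\ell$.
\end{proposition}

\begin{proof}
The first assertion holds because $\EE(X/Y)$ can be computed in any open neighbourhood of $X$.

Let $D_X(Y)$ be the derived category of complexes of $\oo_Y$-modules whose cohomology is bounded, coherent and supported on $X$. It is idempotent complete and classically generated by $j_*\mathcal G$. By \cite{Ke}, it is equivalent to the category of perfect $\EE(X/Y)$-modules, and $j_*$ corresponds to extension of scalars from $\EE(X/X)$. Let $j'$ be the zero section of $N$. If the Ext algebra is linear, we get a $\C$-linear exact equivalence $D_X(Y)\simeq D_X(N)$ which sends $j_*\mathcal F$ to $j'_*\mathcal F$ for every coherent sheaf $\mathcal F$ on $X$.

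The successive extensions of at most $\ell+1$ objects of the form $j_*\mathcal F$ are exactly the coherent sheaves annihilated by $\ii^{\ell+1}$. So $X_\ell$ and the $\ell$-th neighbourhood of the zero section of $N$ have equivalent categories of coherent sheaves. Both are projective schemes. By GAGA and Gabriel's theorem, according to which a noetherian scheme is determined by its category of coherent sheaves \cite{Ga}, they are isomorphic. This implies $(\mathrm C_\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is a nonzero polynomial $P$ with integer coefficients such that $\mathcal D$ is the set of those $m$ for which $P(m,b)=0$ has a solution $b$ in $\N^\rho$. Take the varieties $Y_m$ of \S\,\ref{construction}. By Theorem \ref{order}, (1) implies (2). Condition (2) implies (3), and it implies (4) by Proposition \ref{gabriel}. Each of (3) and (4) implies $(\mathrm C_\ell)$ for every $\ell$, which implies (1) by Theorem \ref{order}.
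\end{proof}

\begin{remark}
If $\mathcal D$ is not recursive, there is no computable function $\ell(m)$ such that $\ell(m)$-linearizability of $X$ in $Y_m$ implies linearizability to all orders. Indeed, by Theorem \ref{order}, such a function would bound the smallest solution of $P(m,b)=0$.
\end{remark}

\subsection{Retractions and divisors}

We keep the notation of the last proof, with $\mathcal D$ not recursive.

\begin{proof}[Proof of Theorem \ref{variants}]
(1) In Definition \ref{defY}, let the coordinates $w_\alpha$ run over $\PP^1$ instead of $\mathbb A^1$. We get a $\PP^1$-bundle over $M^\circ$, which we compactify as before. Its restriction $X'$ to the zero section is $X\times\PP^1$. If $m\notin\mathcal D$, the coordinate $w$ constructed in the proof of Theorem \ref{order} trivializes this bundle near the zero section. So an open neighbourhood of $X'$ retracts onto $X'$.

Let $m\in\mathcal D$, and let $k$ be the smallest weight of a solution of $P(m,b)=0$. Suppose that the $k$-th neighbourhood of $X'$ retracts onto $X'$, and let $M_k$ be the $k$-th neighbourhood of the zero section of $M$. Over $U_\alpha$, in the coordinate $w'_\alpha$, the second component of the retraction is a family of endomorphisms of $\PP^1$, parametrized by $M_k|_{U_\alpha}$, which reduces to the identity on $U_\alpha$. It is therefore a family of automorphisms. It can be written $\exp(v_\alpha)$, where $v_\alpha$ is an $\mathfrak{sl}_2$-valued function on $M_k|_{U_\alpha}$ vanishing on $U_\alpha$. Let $\partial\in\mathfrak{sl}_2$ be the generator of translations. By \eqref{normal},
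\[
\exp(v_\beta)=\exp(v_\alpha)\exp\bigl(c^{(k)}_{\alpha\beta}\,\partial\bigr)=\exp\bigl(v_\alpha+c^{(k)}_{\alpha\beta}\,\partial\bigr),
\]
the last equality holding because $c^{(k)}_{\alpha\beta}v_\alpha=0$ on $M_k$. Hence $c^{(k)}_{\alpha\beta}\,\partial=v_\beta-v_\alpha$. Taking the parts of degree $k$ and the coefficient of $\partial$, we contradict Lemma \ref{coboundary}. So $X'$ has a formal retraction, or a holomorphic one, if and only if $m\notin\mathcal D$.

(2) Let $\nu\colon\widetilde Y_m\to Y_m$ be the blow-up of $X$. Its exceptional divisor is the bundle $\widetilde X$ of lines in $N$, which does not depend on $m$. The blow-up of the zero section of $N$ is the total space of the tautological line bundle on $\widetilde X$. So $\widetilde X$ has a tubular neighbourhood if $m\notin\mathcal D$. On the other hand, $R\nu_*\oo(-i\widetilde X)=\ii^{\,i}$ for all $i\ge0$. Hence $(\mathrm C_\ell)$ holds for $\widetilde X$ in $\widetilde Y_m$ if and only if it holds for $X$ in $Y_m$. By Theorem \ref{order}, the divisor $\widetilde X$ is not formally linearizable if $m\in\mathcal D$.
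\end{proof}

\end{document}
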